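\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sR}{{\mathbb R}}
\newcommand{\sC}{{\mathbb C}}
\newcommand{\sM}{{\mathbb M}}
\newcommand{\Cf}{\mathscr{C}}
\newcommand{\Pf}{\mathscr{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\bsigma}{\boldsymbol\sigma}
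\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Which quantum states have\\ generally covariant worldlines?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A causal evolution of $N$-particle probability measures can be encoded in a single measure on $N$-tuples of worldlines. We ask for which quantum states such a measure can return the Born distribution to all observers at once. For pure states of free Weyl fermions we give a complete answer: this is possible if and only if the wave function is a product spinor at almost every $N$-tuple of events. We deduce an analogue of Gisin's theorem. Among the states of bounded energy, precisely the product states have generally covariant worldlines, and so no such state of two or more identical Weyl fermions has them. The energy condition can be relaxed to superexponential decay, but not to exponential decay at any fixed rate. For fermions of arbitrary mass we prove that the states in question form a closed, nowhere dense and Haar null set, even if only inertial observers are consulted. This confirms an expectation of Berndl, D\"urr, Goldstein and Zangh\`i from 1995. Finally, we show that the analogue of Gisin's theorem fails for every positive mass.
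\end{abstract}

MSC classes: 81P40, 35Q41, 53C50, 60B05

\section{Introduction}

Relativistic physics has two ways of saying where $N$ particles are. A classical ensemble is a probability measure on $N$-tuples of worldlines, and the distribution on any Cauchy hypersurface is read off from the points at which the worldlines cross it. Quantum theory proceeds one hypersurface at a time and assigns to each its own Born distribution \cite{LT20}. It is natural to ask when the second description is an instance of the first.

For a single global observer the matter is settled. Extending \cite{Miller17}, Miller, Eckstein, Horodecki and Horodecki \cite{MEHH} proved that an evolution of $N$-particle measures along a given foliation is causal exactly when it comes from a measure on $N$-tuples of worldlines. They also verified causality for the free multi-fermion equation. The resulting measure makes no reference to the foliation, so every other observer can extract an evolution from it. What their theorem does not say is whether this is the evolution that quantum mechanics prescribes to the other observer. If one measure serves all observers in this sense, we call it a \emph{covariant law} for the quantum state.

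A single Dirac particle has a covariant law, given by the integral curves of its current, and hence so does every product state. (For one-particle currents and their fluxes through general hypersurfaces see \cite{CDM26,Miller21}.) On the other hand, Berndl, D\"urr, Goldstein and Zangh\`i \cite{BDGZ} showed that some systems have none. Their example sends a pair of spins in Hardy's state \cite{Hardy} through an arrangement of Stern--Gerlach magnets. This obstruction is the reason why relativistic theories with trajectories reproduce the Born distribution only along a distinguished foliation \cite{DGMZ,DGNSZ}. Having noted that independent particles are an exception, the authors of \cite[Section 2]{BDGZ} wrote: ``We believe, however, that such exceptional physical situations are rare.'' To our knowledge, the exceptional states have not been determined for any wave equation with $N \geq 2$.

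In this paper we determine them for free massless fermions. We prove that a positive-energy state of $N$ Weyl particles has a covariant law if and only if the \emph{value} of its wave function at almost every $N$-tuple of events is a product vector in $(\sC^2)^{\otimes N}$ (Theorem \ref{thm:criterion}). This condition appears to leave room for arbitrary entanglement of the spatial degrees of freedom. We show that it leaves almost none. If the energy distribution decays faster than exponentially, in particular if the energy is bounded, then a covariant law exists only for product states (Theorem \ref{thm:gisin}). The hypothesis is sharp, since certain Slater determinants with exponential energy tails do have covariant laws (Proposition \ref{prop:hopf}).

Theorem \ref{thm:gisin} resembles the theorem of Gisin \cite{Gisin,PR92}, by which every entangled pure state violates a Bell inequality. It is not a consequence of that theorem, where the measurements may be tailored to the state. Here there is no apparatus. The particles move freely, only their positions are considered, and the sole freedom is the shape of the hypersurface.

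The difference is real. For every positive mass we construct entangled states of bounded energy which have covariant laws (Theorem \ref{thm:massive}). Nevertheless, the expectation of \cite{BDGZ} is correct for free particles of any mass, and in its original form, which involves hyperplanes only. The exceptional states are negligible in the sense of both category and measure (Theorem \ref{thm:rare}). We do not obtain a full classification in the massive case.

The link with entanglement comes from the fact that the velocities allowed by relativity fill a unit ball, which can be identified with the Bloch ball of a qubit. A measure on worldlines therefore produces a separable state of $N$ qubits at almost every $N$-tuple of events, and the partial transposition test \cite{HHH,Peres} applies. Positivity of the energy spreads the resulting constraint over complexified spacetime. There it becomes a question about pairs of everywhere parallel solutions of the Weyl equation, which we answer with a Liouville-type argument.

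The material is arranged as follows. Section \ref{sec:laws} introduces covariant laws and their basic properties. Section \ref{sec:criterion} contains the criterion for Weyl fermions. In Section \ref{sec:gisin} we derive the analogue of Gisin's theorem and show that it is sharp. Section \ref{sec:mass} deals with particles of arbitrary mass. We close with some open questions.

\section{Covariant laws}\label{sec:laws}

\subsection{Preliminaries: worldlines and Born measures}

We set $\hbar = c = 1$ and write $x = (t,\bx)$ for events of the Minkowski spacetime $\sM = \sR \times \sR^3$. A \emph{Cauchy hypersurface} is always assumed smooth and spacelike. It is thus a graph $S = \{t = f(\bx)\}$ with $|\nabla f| < 1$, and we use $\bx$ as a coordinate on it. These hypersurfaces are exactly the level sets of Cauchy temporal functions \cite{BS06}, that is, the time slices of the global observers of \cite{MEHH}. We put $\Sigma := \{t=0\}$.

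A \emph{worldline} is the graph of a $1$-Lipschitz map $\gamma: \sR \to \sR^3$. With the topology of locally uniform convergence, worldlines form a Polish space $\Cf$, on which the map $\gamma \mapsto \gamma(0)$ is proper. Every worldline meets $S$ in exactly one event $\ev_S(\gamma)$. This event depends continuously on $\gamma$, because it corresponds to the zero of the strictly increasing function $t - f(\gamma(t))$. We also write $\ev_S$ for the induced map $\Cf^N \to S^N$.

Each particle obeys the equation
\begin{align}\label{eq:wave}
\ii \partial_t \psi = (-\ii \alpha \cdot \nabla + m\beta)\psi .
\end{align}
For a \emph{Dirac fermion} $\psi$ takes values in $\sC^4$, the matrices $\alpha^1,\alpha^2,\alpha^3,\beta$ are the Dirac matrices, and $m \geq 0$. For a \emph{Weyl fermion} $\psi$ takes values in $\sC^2$, the $\alpha^k = \sigma^k$ are the Pauli matrices, and $m=0$. In both cases $\alpha^0 := 1$, and $\cH$ denotes the positive-energy subspace of the square integrable initial data.

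A \emph{state} of $N$ particles is a unit vector $\Psi \in \cH^{\otimes N}$. We write $H$ for the total energy operator. Evolving each particle in its own time, we regard $\Psi$ as an element of $L^2_{\mathrm{loc}}(\sM^N)$ which solves \eqref{eq:wave} in each of the variables $x_1,\ldots,x_N$. Its tensor current
\begin{align*}
j^{\mu_1 \ldots \mu_N} := \Psi^\dag \alpha_1^{\mu_1} \cdots \alpha_N^{\mu_N} \Psi ,
\end{align*}
where $\alpha_i$ acts on the $i$-th tensor factor, is conserved in each variable. We call a solution \emph{regular} if its initial data belong to all Sobolev spaces.

For a one-particle solution with $C_c^\infty$ data put
\begin{align*}
(U_S\psi)(\bx) := (1 - \nabla f(\bx) \cdot \alpha)^{1/2}\, \psi(f(\bx),\bx).
\end{align*}
By the divergence theorem $U_S$ is isometric in $L^2$, so it extends to all square integrable data. The \emph{Born measure} of a state $\Psi$ on $S^N$ is the probability measure
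\begin{align*}
d\bmu_S^\Psi := |U_S^{\otimes N}\Psi|^2 \, d^{3N}\bx .
\end{align*}
For regular $\Psi$ the Sobolev embedding shows that its density is given pointwise by $\Psi^\dag \prod_i (1 - \nabla f(\bx_i)\cdot\alpha_i)\Psi$. In total variation we have
\begin{align}\label{eq:TV}
\big\Vert \bmu_S^\Psi - \bmu_S^\Phi \big\Vert \leq 2\norm{\Psi - \Phi}.
\end{align}
On the hyperplanes $t = \mathrm{const}$ we recover the measures studied in \cite[Section 5.3]{MEHH}.

\subsection{Definition and basic properties}

\begin{definition}
A measure $\bsigma \in \Pf(\Cf^N)$ is a \emph{covariant law} for the state $\Psi$ if
\begin{align}\label{eq:law}
(\ev_S)_\sharp \bsigma = \bmu_S^\Psi
\end{align}
for every Cauchy hypersurface $S$. It is an \emph{inertial law} if \eqref{eq:law} holds for every spacelike hyperplane $S$.
\end{definition}

No equation of motion is imposed on the worldlines, and $\bsigma$ may depend on $\Psi$ in any way. For identical particles one could use unordered tuples instead. This changes nothing, because their Born measures are symmetric and one may label the worldlines at random.

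\begin{lemma}\label{lem:closed}
The set of states with a covariant law is closed. So is the set of states with an inertial law.
\end{lemma}
\begin{proof}
Let $\Psi_n \to \Psi$ and let $\bsigma_n$ be a law for $\Psi_n$. By \eqref{eq:TV} the measures $(\ev_\Sigma)_\sharp\bsigma_n$ form a tight family. Since $\ev_\Sigma$ is proper, so do the $\bsigma_n$. Any narrow limit point satisfies \eqref{eq:law} for the relevant hypersurfaces, by \eqref{eq:TV} and the continuity of $\ev_S$.
\end{proof}

The next lemma is the familiar almost sure existence of Bohmian trajectories \cite{BDGPZ,TT05}. We include the short proof in the form we need.

\begin{lemma}\label{lem:flow}
Let $J = (\rho,\bj)$ be a finite real linear combination of the currents $\psi^\dag\alpha^\mu\psi$ of regular one-particle solutions, and suppose that $|\bj| \leq \rho$ everywhere. Then, for $\rho(0,\bx)d^3\bx$-almost every point of $\Sigma$, the integral curve of $(1,\bj/\rho)$ in $\{\rho>0\}$ through this point is defined for all times. The resulting finite measure $\nu$ on $\Cf$ satisfies
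\begin{align*}
(\ev_S)_\sharp \nu = (\rho - \nabla f\cdot\bj)\,d^3\bx
\end{align*}
for every Cauchy hypersurface $S$.
\end{lemma}
\begin{proof}
The flux form $\iota_J d^4x$ is closed and is annihilated by $J$, so the flow preserves it. Consider the map that sends a point of $\Sigma$ to the point where its curve crosses $S$. On the open set where it is defined, it is an injective local diffeomorphism preserving the flux. The image measure is therefore dominated by the flux through $S$.

Apply this to the hyperplanes $t=\mathrm{const}$. The variation of $\log\rho$ along the part of a curve with $|t|\leq T$, integrated over the initial points, is at most
\begin{align*}
\int_{-T}^T\int_{\sR^3} \big(|\partial_t\rho| + |\nabla\rho|\big)\, d^3\bx\, dt < \infty .
\end{align*}
A curve of speed at most one can end in finite time only at a zero of $\rho$, which makes this variation infinite. Hence almost every curve is complete and meets $S$. The total fluxes through $\Sigma$ and $S$ agree, so the domination is an equality.
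\end{proof}

By Lemmas \ref{lem:closed} and \ref{lem:flow}, every one-particle state has a covariant law. Taking product measures, we see that the same holds for every product state.

\section{An exact criterion for Weyl fermions}\label{sec:criterion}

In this section and the next all particles are Weyl fermions. Let $\T \subset \sC^4$ be the tube of points $x - \ii y$ with $x \in \sM$ and $y^0 > |\by|$. As the energy is positive, every state extends to a holomorphic function on $\T^N$. This extension is obtained by multiplying the Fourier transform of $\Psi$ by $\exp\big(-\sum_i(y_i^0|\bp_i| - \by_i\cdot\bp_i)\big)$, and it converges to $\Psi$ in $L^2_{\mathrm{loc}}(\sM^N)$ as $y \to 0$.

A \emph{product spinor} is a vector $\lambda_1\otimes\cdots\otimes\lambda_N \in (\sC^2)^{\otimes N}$, possibly zero. Product spinors are the common zeros of finitely many quadratic forms, namely the $2\times2$ minors obtained by separating one tensor factor from the rest.

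\begin{theorem}\label{thm:criterion}
For a state $\Psi$ of $N$ Weyl fermions the following conditions are equivalent:
\begin{enumerate}[1$^\circ$]
\item $\Psi$ has a covariant law.
\item $\Psi(x)$ is a product spinor for almost every $x$ in some non-empty open subset of $\sM^N$.
\item $\Psi(z)$ is a product spinor for every $z \in \T^N$.
\end{enumerate}
\end{theorem}

Passing to the boundary, we see that $3^\circ$ makes $\Psi$ a product spinor almost everywhere on $\sM^N$. The proof of $1^\circ \Rightarrow 2^\circ$ uses only arbitrarily small deformations of $\Sigma$, supported near $N$ arbitrarily chosen points. Thus, when a covariant law fails to exist, such deformations already detect it.

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
$1^\circ \Rightarrow 2^\circ$. Choose distinct points $\bq_1,\ldots,\bq_N \in \sR^3$ and functions $\theta_i \in C_c^\infty(\sR^3)$ with disjoint supports, such that $\theta_i = 1$ near $\bq_i$. If $\eta \in (0,1)$ is small and $|s_i|, |\bv_i| < \eta$, then
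\begin{align*}
f(\bx) := \sum_{i=1}^N \theta_i(\bx)\big(s_i + \bv_i\cdot(\bx - \bq_i)\big)
\end{align*}
defines a Cauchy hypersurface $S(s,\bv)$. Let $O_i$ be a neighbourhood of $(0,\bq_i)$ on which $\theta_i = 1$ and $|t| + \eta|\bx-\bq_i| < \eta$, and take non-negative functions $\varphi_i \in C_c(O_i)$.

Inside $O_i$ the hypersurface is given by $t - \bv_i\cdot(\bx-\bq_i) = s_i$. Along any worldline the left-hand side is an increasing bi-Lipschitz function of $t$. Hence $\varphi_i(\ev_{S(s,\bv)}\gamma)$ depends on $(s,\bv)$ only through $(s_i,\bv_i)$, and
\begin{align*}
\int_{-\eta}^{\eta} \varphi_i\big(\ev_{S(s,\bv)}\gamma\big)\, ds_i
= \int \varphi_i(t,\gamma(t))\,(1 - \bv_i\cdot\dot\gamma(t))\,dt
= \operatorname{tr}\big[M_i(\gamma)(1 - \bv_i\cdot\sigma)\big],
\end{align*}
where
\begin{align*}
M_i(\gamma) := \frac12\int \varphi_i(t,\gamma(t))\,\big(1 + \dot\gamma(t)\cdot\sigma\big)\,dt .
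\end{align*}
The matrix $M_i(\gamma)$ is positive semidefinite, because $|\dot\gamma|\leq1$.

Put $\varphi(x) := \prod_i \varphi_i(x_i)$. We test \eqref{eq:law} on $\varphi$ and integrate over $s_1,\ldots,s_N$. On the Born side we obtain
\begin{align*}
\int_{\sM^N} \varphi\, \Psi^\dag \prod_i (1 - \bv_i\cdot\sigma_i)\Psi \, d^{4N}x .
\end{align*}
This is clear for regular states and follows for all states by continuity. The matrices $\bigotimes_i(1-\bv_i\cdot\sigma)$ with $|\bv_i|<\eta$ span the whole matrix algebra, and therefore
\begin{align}\label{eq:sep}
\int_{\sM^N} \varphi\, \Psi\Psi^\dag\, d^{4N}x = \int_{\Cf^N} M_1(\gamma_1)\otimes\cdots\otimes M_N(\gamma_N)\, d\bsigma .
\end{align}

The right-hand side of \eqref{eq:sep} stays positive semidefinite when any one tensor factor is transposed. By the Lebesgue differentiation theorem, the same holds for $\Psi(x)\Psi(x)^\dag$ at almost every $x \in \prod_i O_i$. If the vector $\Psi(x)$ has Schmidt coefficients $a_1,a_2$ with respect to the $i$-th factor and the rest, then the $i$-th partial transpose has the eigenvalue $-a_1a_2$. So $a_1a_2 = 0$ for each $i$, which means that $\Psi(x)$ is a product spinor.

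\medskip
$2^\circ \Rightarrow 3^\circ$. Let $Q$ be one of the quadratic forms defining the product spinors. The function $Q\circ\Psi$ is holomorphic on $\T^N$, and its boundary values exist in $L^1_{\mathrm{loc}}$ and vanish on an open set. A holomorphic function on a tube over an open convex cone, whose distributional boundary values vanish on a non-empty open set, is identically zero \cite[Theorems 2-16 and 2-17]{SW}.

\medskip
$3^\circ \Rightarrow 1^\circ$. The normalised vectors $e^{-\varepsilon H}\Psi$ are imaginary time translates of $\Psi$ and converge to it as $\varepsilon\to0^+$. By Lemma \ref{lem:closed} we may replace $\Psi$ with one of them. Then $\Psi$ is regular, is real analytic on $\sM^N$, and is a product spinor at every real point. Moreover, when all variables but one are frozen, its components are regular one-particle solutions.

\textbf{Step 1. Commuting flows.} On the open set $\{\Psi\neq0\} \subset \sM^N$ define
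\begin{align*}
\rho := |\Psi|^2, \qquad \bv_i := \rho^{-1}\Psi^\dag\sigma_i\Psi, \qquad V_i := \partial_{t_i} + \bv_i\cdot\nabla_i .
\end{align*}
Since $\Psi$ is a product spinor, its tensor current factorises as
\begin{align*}
j = \rho\,(1,\bv_1)\otimes\cdots\otimes(1,\bv_N).
\end{align*}
Conservation in the $i$-th variable says, in particular, that $\rho V_i$ is divergence free, and that so is its product with any component of $\bv_k$ for $k \neq i$. Hence
\begin{align}\label{eq:commute}
V_i\bv_k = 0 \qquad\textrm{and}\qquad [V_i,V_k] = 0 \qquad \textrm{for } i \neq k .
\end{align}

For a point $q$ with $\Psi(q)\neq0$, let $\Gamma_k(q)$ be the curve traced by the $k$-th event along the maximal orbit of $V_k$ through $q$. It is a real analytic function of time. By Lemma \ref{lem:flow} and Fubini's theorem, all the $\Gamma_k(q)$ are complete for $\bmu_\Sigma^\Psi$-almost every $q \in \Sigma^N$. We define
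\begin{align*}
\bsigma := (\Gamma_1,\ldots,\Gamma_N)_\sharp\, \bmu_\Sigma^\Psi .
\end{align*}

\textbf{Step 2. Moving one particle at a time.} Fix a Cauchy hypersurface $S$. For $k=0,\ldots,N$ let $\bmu_k$ be the measure on $S^k\times\Sigma^{N-k}$ with the density
\begin{align*}
\rho\prod_{i\leq k}\big(1 - \nabla f(\bx_i)\cdot\bv_i\big).
\end{align*}
Thus $\bmu_0 = \bmu_\Sigma^\Psi$ and $\bmu_N = \bmu_S^\Psi$. Let $G_k$ be the map that moves the $k$-th event along $V_k$ from $\Sigma$ to $S$.

Freeze the other events and apply Lemma \ref{lem:flow} to the current $\rho\,(1,\bv_k)$. By \eqref{eq:commute}, the factors with $i<k$ are constant along its integral curves. It follows that $\Gamma_k$ is complete $\bmu_{k-1}$-almost everywhere and that $(G_k)_\sharp\bmu_{k-1} = \bmu_k$. Consequently, if $q_0$ has the distribution $\bmu_\Sigma^\Psi$ and $q_k := G_k(q_{k-1})$, then $q_N$ has the distribution $\bmu_S^\Psi$.

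\textbf{Step 3. Identification of the worldlines.} Suppose that $q$ and $q'$ lie on one orbit of $V_i$, and let $k \neq i$. The orbit segment joining them is compact, so the flow of $V_k$ is defined on all of it for a short time, and there the two flows commute. As $V_i$ does not move the $k$-th event, the curves $\Gamma_k(q)$ and $\Gamma_k(q')$ have the same germ at that event.

Using this $k-1$ times, we find that $\Gamma_k(q_{k-1})$ and $\Gamma_k(q_0)$ coincide near $t=0$. Almost surely both are complete, and being real analytic they are then equal. So the $k$-th event of $q_k$, which is also that of $q_N$, is $\ev_S(\Gamma_k(q_0))$. By Step 2, $(\ev_S)_\sharp\bsigma = \bmu_S^\Psi$.
\end{proof}

\section{A Gisin theorem for worldlines}\label{sec:gisin}

\subsection{Rigidity of parallel solutions}

We now solve the condition found in Theorem \ref{thm:criterion} for states with rapidly decaying energy distributions.

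\begin{theorem}\label{thm:gisin}
Let $\Psi$ be a state of $N$ Weyl fermions such that $\norm{e^{cH}\Psi} < \infty$ for every $c>0$. Then $\Psi$ has a covariant law if and only if $\Psi = \psi_1\otimes\cdots\otimes\psi_N$ with $\psi_i\in\cH$. In particular, for $N\geq2$ no antisymmetric state of bounded energy has a covariant law.
\end{theorem}

The proof rests on two lemmas. The first is an elementary statement about straight characteristics.

\begin{lemma}\label{lem:straight}
Let $V$ be a holomorphic vector field on a ball in $\sC^n$ whose components are constant along its own integral curves. If $h$ is an entire function and $\dv(hV)=0$, then $Vh=0$.
\end{lemma}
\begin{proof}
The flow of $V$ is $z\mapsto z+sV(z)$, and it preserves the form $h\,d^nz$. Thus, for small $s$,
\begin{align*}
h\big(z+sV(z)\big)\,\det\big(1+s\,\partial V(z)\big) = h(z),
\end{align*}
where $\partial V$ is the Jacobian matrix. Both sides are entire in $s$, so the identity holds for all $s\in\sC$. If $h(z)\neq0$, the determinant is a polynomial in $s$ without zeros and hence equals $1$. So $Vh=0$ wherever $h\neq0$, and therefore everywhere.
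\end{proof}

Identify $z\in\sC^4$ with the matrix $Z := z^0+\sum_k z^k\sigma^k$. Real points correspond to Hermitian matrices, and real null vectors to Hermitian matrices of rank one. Let $X=(X_1,X_2)$ and $Y=(Y_1,Y_2)$ be the two columns of $Z$. In these coordinates the Weyl equation reads
\begin{align}\label{eq:weyl}
\nabla_X\cdot\psi = 0, \qquad \nabla_Y\cdot\psi = 0,
\end{align}
where the dot denotes the bilinear pairing on $\sC^2$.

Let $\mathscr{A}$ be the space of positive-energy solutions whose Fourier amplitude $\hat\psi$ satisfies $e^{c|\bp|}\hat\psi\in L^1$ for all $c$. Its elements are entire. They also tend to zero along every real null line. Indeed, along the direction $(1,\mathbf{e})$ the frequency is $\bp\cdot\mathbf{e}-|\bp|$, whose gradient is non-zero almost everywhere. The image of $\hat\psi\,d^3\bp$ under this function is thus absolutely continuous, and the Riemann--Lebesgue lemma applies.

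\begin{lemma}\label{lem:rigid}
If $\psi,\psi'\in\mathscr{A}$ are parallel at every point, that is $\psi_1\psi_2'-\psi_2\psi_1'\equiv0$, then they are linearly dependent.
\end{lemma}

Locally the lemma is false. A pair of parallel solutions is a distortion-free progressive wave, in the spirit of \cite{Friedlander}, and there are many of those. The proof uses the transport equations of geometrical optics to show that such a wave must have a singularity at some complex point.

\begin{proof}
Suppose not. Then $\psi\not\equiv0$ and $\psi'=g\psi$ for a non-constant meromorphic function $g$ on $\sC^4$. By \eqref{eq:weyl},
\begin{align*}
\psi\cdot\nabla_Xg = \psi\cdot\nabla_Yg = 0 .
\end{align*}
The argument is symmetric in $X$ and $Y$, so we may assume that $w:=\nabla_Xg\not\equiv0$. With $w^\perp := (-w_2,w_1)$ we then have
\begin{align*}
\psi = Fw^\perp, \qquad \nabla_Yg = \kappa w
\end{align*}
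for some meromorphic functions $F$ and $\kappa$. Only finitely many meromorphic functions occur below. We work near a \emph{real} point $Z_0$ at which each of them is holomorphic, and is non-zero unless it vanishes identically. Such a point exists, because no non-zero entire function vanishes on $\sR^4$.

\textbf{Step 1. Transport equations.} Introduce the vector fields
\begin{align*}
E_b := \partial_{Y_b}-\kappa\,\partial_{X_b} \quad (b=1,2), \qquad D := w^\perp\cdot\nabla_X, \qquad K := w^\perp\cdot E .
\end{align*}
Differentiating $\partial_{Y_b}g=\kappa w_b$ with respect to $X$ gives
\begin{align}\label{eq:Ew}
E_bw = w_b\nabla_X\kappa ,
\end{align}
whence $Kw=0$. Since $E_bg=0$, we also have
\begin{align*}
0=[E_1,E_2]g = w_1E_2\kappa-w_2E_1\kappa = K\kappa .
\end{align*}
So the components of $K$ are constant along its integral curves.

Clearly $\nabla_X\cdot w^\perp=0$. By \eqref{eq:Ew}, $\nabla_Y\cdot w^\perp = E_2w_1-E_1w_2=-D\kappa$. Together with \eqref{eq:weyl} this yields
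\begin{align*}
DF=0, \qquad KF=F\,D\kappa, \qquad \dv K=-2D\kappa .
\end{align*}
Thus $K\psi = (D\kappa)\psi$ and $\dv(\psi_b^2K)=0$ for $b=1,2$. Lemma \ref{lem:straight} gives $K\psi=0$, and so $D\kappa=0$.

We conclude that $F$ and $\kappa$ are annihilated by both $D$ and $K$, and hence by their commutator
\begin{align*}
[D,K] = (Dw^\perp)\cdot E .
\end{align*}
There are now two possibilities.

\textbf{Step 2. The case where $Dw^\perp$ and $w^\perp$ are linearly independent.} Then $E_bF=E_b\kappa=0$ for $b=1,2$. Moreover, $D\kappa=0$ means that $\nabla_X\kappa=\lambda w$ for some function $\lambda$. By \eqref{eq:Ew},
\begin{align*}
E_b\psi=\lambda w_b\psi, \qquad \dv E_b=-\lambda w_b .
\end{align*}
Lemma \ref{lem:straight} applies to $E_b$ and to each component of $\psi$, and gives $E_b\psi=0$. Since $\kappa$ is also annihilated by $E_1$ and $E_2$, the solution $\psi$ is constant on the plane
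\begin{align*}
\big\{Z_0+\xi\eta^T \ | \ \xi\in\sC^2\big\}, \qquad \eta := (-\kappa(Z_0),1)^T .
\end{align*}

\textbf{Step 3. The case where $Dw^\perp$ is everywhere parallel to $w^\perp$.} Then the direction of $\psi$ is constant along $D$ and $K$, and so along $\psi\cdot\nabla_X=FD$ and $\psi\cdot\nabla_Y=F(K+\kappa D)$. Choose $b$ with $\psi_b(Z_0)\neq0$. By \eqref{eq:weyl}, Lemma \ref{lem:straight} applies to $h=\psi_b$ and to each of the fields $\psi_b^{-1}\psi\cdot\nabla_X$ and $\psi_b^{-1}\psi\cdot\nabla_Y$. Hence these fields annihilate $\psi$, which is therefore constant on the plane
\begin{align*}
\big\{Z_0+\xi\eta^T \ | \ \eta\in\sC^2\big\}, \qquad \xi := \psi(Z_0).
\end{align*}

In both cases one of the vectors $\xi,\eta$ is fixed and non-zero, while the other is arbitrary. Taking the latter to be a real multiple of the complex conjugate of the former, we obtain a real null line through $Z_0$. By analyticity, $\psi$ equals $\psi(Z_0)\neq0$ along the whole of this line. This contradicts the decay of the elements of $\mathscr{A}$.
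\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gisin}]
We already know that product states have covariant laws. Conversely, let $\Psi$ have one. By the energy hypothesis $\Psi$ extends to an entire function on $\sC^{4N}$. By Theorem \ref{thm:criterion} and analytic continuation, all its values are product spinors.

By an \emph{$i$-slice} we mean a $\sC^2$-valued function of $z_i$ obtained from $\Psi$ by fixing the events and the spinor indices of all the other particles. By the Cauchy--Schwarz inequality, every slice belongs to $\mathscr{A}$.

Fix the events $z_k$ for $k\neq i$. The corresponding $i$-slices are parallel at every point, so by Lemma \ref{lem:rigid} they span a space of dimension at most one. In other words, as a function of $z_i$, we have $\Psi=\psi(z_i)\otimes\chi$ with a constant spinor $\chi$. Hence, wherever $\Psi\neq0$, the direction of the $k$-th factor of $\Psi(z)$ does not depend on $z_i$ for $i\neq k$.

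It follows that on a small polydisc where $\Psi\neq0$ this direction is a function of $z_k$ alone. Consequently, any two $k$-slices are parallel on this polydisc, even if they belong to different positions of the other particles. The determinant formed from two such slices is an entire function of $z_k$ and of both sets of positions, so it vanishes identically. By Lemma \ref{lem:rigid} again, all $k$-slices are multiples of a single solution $\psi_k$. This holds for every $k$, so $\Psi$ is a product state.
\end{proof}

\begin{remark}
Theorems \ref{thm:criterion} and \ref{thm:gisin} remain true if some of the particles have the opposite helicity. For such a particle one replaces $\sigma$ with $-\sigma$, and Lemma \ref{lem:rigid} follows by a spatial reflection.
\end{remark}

\subsection{Sharpness of the energy condition}

The words ``for every $c>0$'' in Theorem \ref{thm:gisin} cannot be weakened. The counterexamples are built from the hopfion solutions, which belong to the elementary states of twistor theory \cite{BB19,PR2}.

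\begin{proposition}\label{prop:hopf}
For every $c>0$ and $N\geq2$ there is an antisymmetric state $\Psi$ of $N$ Weyl fermions which has a covariant law and satisfies $\norm{e^{cH}\Psi}<\infty$.
\end{proposition}
\begin{proof}
Fix $a>c$, put $W:=Z-\ii a$, and let $\lambda$ be the first column of $W$. Define
\begin{align*}
g:=\frac{W_{11}}{\det W}, \qquad \psi_k:=\frac{g^k\,\lambda}{(\det W)^2} \quad (k=0,1,2,\ldots).
\end{align*}
The operator $\lambda\cdot\nabla_X$ is the Euler operator in the first column of $W$, while $\lambda\cdot\nabla_Y$ adds multiples of the first column to the second. Both annihilate $g$, and they send $\det W$ to $\det W$ and $0$, respectively. As $\nabla_X\cdot\lambda=2$ and $\nabla_Y\cdot\lambda=0$, each $\psi_k$ solves \eqref{eq:weyl}.

Let $\bx$ be real and $b:=a-\operatorname{Im}t>0$. Then $W$ is a normal matrix with the eigenvalues $\operatorname{Re}t\pm|\bx|-\ii b$, so $|g|=|(W^{-1})_{22}|\leq1/b$. For $\operatorname{Re}t=0$ we have $|\psi_0|^2=(b^2+|\bx|^2)^{-3}$. Since the $L^2$ norm does not depend on $\operatorname{Re}t$, the map $t\mapsto\psi_k(t,\cdot)\in L^2$ is holomorphic for $\operatorname{Im}t<a$ and bounded for $\operatorname{Im}t\leq c$. By the spectral theorem $\psi_k\in\cH$ and $\norm{e^{cH}\psi_k}<\infty$.

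The $\psi_k$ are linearly independent, and their Slater determinant is
\begin{align*}
\psi_0\wedge\cdots\wedge\psi_{N-1} = \mathrm{const}\cdot\prod_{i<k}\big(g(z_k)-g(z_i)\big)\ \psi_0(z_1)\otimes\cdots\otimes\psi_0(z_N).
\end{align*}
This is a product spinor at every point, so Theorem \ref{thm:criterion} applies.
\end{proof}

The same argument covers every state in the $N$-th tensor power of the span of the $\psi_k$, however strongly entangled. In all these states the particles travel along the straight light rays of one Robinson congruence \cite{PR2}. The entanglement affects only the joint distribution of the rays.

\section{Particles of arbitrary mass}\label{sec:mass}

\subsection{Exceptional states are rare}

Recall that a Borel subset of a separable Hilbert space is \emph{Haar null} if some Borel probability measure vanishes on all of its translates \cite{Christensen}. In finite dimensions these are precisely the Lebesgue null sets. A Haar null set has empty interior, since countably many translates of any ball cover the space.

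\begin{theorem}\label{thm:rare}
Consider $N\geq2$ Weyl fermions, or Dirac fermions of any mass $m\geq0$. Let $\mathcal{K}$ be either $\cH^{\otimes N}$ or its antisymmetric subspace, and let $\E\subset\mathcal{K}$ consist of zero and of the scalar multiples of the states with an inertial law. Then $\E$ is closed, nowhere dense and Haar null in $\mathcal{K}$.
\end{theorem}

Since every covariant law is inertial, the same conclusions hold for covariant laws. We first derive an inequality that uses hyperplanes only. Let
\begin{align*}
j^{\mu\nu}(x,y) := \int \big(\Psi^\dag\alpha_1^\mu\alpha_2^\nu\Psi\big)\big(x,y,(0,\bx_3),\ldots,(0,\bx_N)\big)\,d^3\bx_3\cdots d^3\bx_N
\end{align*}
be the reduced current of the first two particles. Because $U_S$ is an isometry, this current gives the two-particle marginal of $\bmu_S^\Psi$ for every $S$.

Let $q_1=(0,0,0,0)$ and $q_2=(0,1,0,0)$. For $(x,y)$ near $(q_1,q_2)$ and $w=(w_2,w_3)$ with $|w|<1/2$, there is exactly one hyperplane of the form
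\begin{align}\label{eq:plane}
t = s+vx^1+w_2x^2+w_3x^3
\end{align}
through $x$ and $y$, and it is spacelike. Its conormal $n=dt-v\,dx^1-w_2\,dx^2-w_3\,dx^3$ is affine in $w$. We write $n=n_0+w_2n_2+w_3n_3$, with coefficients depending smoothly on $(x,y)$, and set
\begin{align*}
L := \tfrac32\, n_0\otimes n_0-n_2\otimes n_2-n_3\otimes n_3 .
\end{align*}
At $(q_1,q_2)$ we have $n_0=dt$, $n_2=-dx^2$ and $n_3=-dx^3$. There, $L\big((1,\bv),(1,\bv')\big)\geq\frac12$ whenever $|\bv|,|\bv'|\leq1$. Fix a neighbourhood $O$ of $(q_1,q_2)$ on which the above construction works and $L$ is non-negative on all such pairs of vectors.

\begin{lemma}\label{lem:witness}
If $\Psi\in\E$ and $0\leq\varphi\in C_c(O)$, then
\begin{align*}
Q(\Psi) := \int\varphi\,L_{\mu\nu}\,j^{\mu\nu}\,d^4x\,d^4y \geq 0 .
\end{align*}
\end{lemma}
\begin{proof}
Assume that $\norm{\Psi}=1$, let $\bsigma$ be an inertial law, and fix $w$. For two worldlines consider the events $x=(t,\gamma_1(t))$ and $y=(t',\gamma_2(t'))$, and put $u_1=(1,\dot\gamma_1(t))$, $u_2=(1,\dot\gamma_2(t'))$. On the set where $(x,y)\in O$, the map $(t,t')\mapsto(s,v)$ is locally Lipschitz. It is injective, because a worldline meets a spacelike hyperplane only once. Differentiating \eqref{eq:plane} gives $n(u_1)\,dt=ds+x^1dv$ and $n(u_2)\,dt'=ds+y^1dv$, so that
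\begin{align}\label{eq:jac}
n(u_1)\,n(u_2)\,dt\,dt' = |x^1-y^1|\,ds\,dv .
\end{align}

Now test \eqref{eq:law} for the hyperplanes \eqref{eq:plane} on the function $|x^1-y^1|\varphi(x,y)$, and integrate over $s$ and $v$. We use \eqref{eq:jac} on both sides, on the Born side with $\bx$ and $\by$ held fixed. The result is
\begin{align*}
\int_{\Cf^N}\iint\varphi\; n(u_1)\,n(u_2)\,dt\,dt'\,d\bsigma = \int\varphi\,n_\mu n_\nu\, j^{\mu\nu}\,d^4x\,d^4y .
\end{align*}
Both sides are quadratic polynomials in $w$. Comparing the coefficients of $1$, $w_2^2$ and $w_3^2$, we may replace $n\otimes n$ with $L$. The left-hand side is then non-negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rare}]
The set $\E$ is closed by Lemma \ref{lem:closed}, so it suffices to show that it is Haar null.

\textbf{Step 1. A vector violating the inequality.} We claim that a regular solution in $\cH$ can take any prescribed pair of values at $q_1$ and $q_2$. Otherwise there are spinors $\zeta_1,\zeta_2$, not both zero, such that $\zeta_1^\dag\psi(q_1)+\zeta_2^\dag\psi(q_2)=0$ for all these solutions. The non-zero entire function $A(\bp):=\zeta_1^\dag+e^{\ii p^1}\zeta_2^\dag$ then satisfies
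\begin{align*}
A(\bp)\big(\sqrt{\bp^2+m^2}+\alpha\cdot\bp+m\beta\big)=0
\end{align*}
for all real $\bp$. This makes $\bp^2+m^2$ the square of a meromorphic function on $\sC^3$, which is impossible, as it vanishes to first order at some points.

Let $(e_b)$ be a basis of the spinor space. Choose regular $\psi_{i,b}\in\cH$ with $\psi_{i,b}(q_k)=\delta_{ik}e_b$ for $i,k\in\{1,2\}$. Choose also linearly independent regular $\chi_3,\ldots,\chi_N\in\cH$ vanishing at $q_1$ and $q_2$. The matrices $\alpha^2\otimes\alpha^2$ and $\alpha^3\otimes\alpha^3$ have a common eigenvector $\zeta$ with both eigenvalues equal to $1$. For the Pauli matrices this is a Bell state, and the Dirac matrices $\alpha^k$ are jointly equivalent to $\sigma^k\oplus(-\sigma^k)$. Put
\begin{align*}
\Phi := \sum_{b,b'}\zeta_{bb'}\,\psi_{1,b}\wedge\psi_{2,b'}\wedge\chi_3\wedge\cdots\wedge\chi_N \in \mathcal{K}.
\end{align*}
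Then $\Phi(q_1,q_2,\cdot)$ is a non-zero multiple of $\zeta\otimes(\chi_3\wedge\cdots\wedge\chi_N)$. So the function $L_{\mu\nu}j^{\mu\nu}$ computed for $\Phi$ is negative at $(q_1,q_2)$, because $\frac32-2<0$. It is continuous, and we can fix $\varphi$ such that $Q(\Phi)<0$.

\textbf{Step 2. Random translations.} The quadratic form $Q$ is bounded with respect to the seminorm $\norm{\Psi}_*:=(\int\varphi\,j^{00})^{1/2}$. The seminorm of any fixed vector tends to zero when the vector is translated to spatial infinity. We can therefore choose inductively spatial translations $T_1,T_2,\ldots$, each acting on all the particles, such that the corresponding translates of $\supp\varphi$ have disjoint spatial projections and
\begin{align*}
\norm{T_k^{-1}T_l\Phi}_*\leq4^{-k} \qquad \textrm{for } l\neq k .
\end{align*}
By disjointness, $\sum_k\Vert T_k^{-1}\Psi\Vert_*^2\leq C\norm{\Psi}^2$ for every $\Psi$.

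Let $k_1,k_2,\ldots$ be independent random integers, with $k_n$ uniformly distributed in $[32^n,2\cdot32^n)$. Define the random vector
\begin{align*}
\Xi := \sum_{n\geq1}2^{-n}\,T_{k_n}\Phi .
\end{align*}
Fix $\Psi\in\mathcal{K}$. By Chebyshev's inequality, the probability that $\Vert T_{k_n}^{-1}\Psi\Vert_*>4^{-n}$ is at most $C\norm{\Psi}^22^{-n}$. By the Borel--Cantelli lemma, almost surely
\begin{align*}
\norm{2^n\,T_{k_n}^{-1}(\Psi+\Xi)-\Phi}_* \leq 2^n\big(4^{-n}+4^{-k_n}\big) \leq 2^{1-n}
\end{align*}
for all large $n$. Hence $Q\big(T_{k_n}^{-1}(\Psi+\Xi)\big)<0$ for large $n$. As $\E$ is invariant under spatial translations, Lemma \ref{lem:witness} shows that $\Psi+\Xi\notin\E$ almost surely. So the distribution of $\Xi$ vanishes on every translate of $\E$.
\end{proof}

\subsection{Entangled massive particles with covariant laws}

The Weyl current is null, so it lies on the boundary of the light cone and tolerates very few perturbations. A massive current can lie in the interior. We show that it can do so uniformly over the whole of spacetime, and this destroys the rigidity of Section \ref{sec:gisin}.

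\begin{theorem}\label{thm:massive}
Consider Dirac fermions of mass $m>0$. There exist a unit vector $\phi\in\cH$ of bounded energy and a number $p_0>0$ with the following property. Let $\V\subset\cH$ be spanned by $\phi$ and finitely many solutions with Fourier amplitudes in $C_c^\infty(\{|\bp|<p_0\})$. Then, for every $N$, all states in $\V^{\otimes N}$ sufficiently close to $\phi^{\otimes N}$ have covariant laws. In particular, there are entangled states of bounded energy with covariant laws.
\end{theorem}

The work lies in finding $\phi$. A single wave packet tends to have zeros where its bulk meets its tail, and near them its velocity approaches that of light. We avoid this by giving the bulk and the tail opposite spins.

\begin{lemma}\label{lem:dominant}
There exist a non-zero $\phi\in\cH$ of bounded energy and $p_0>0$ such that the current $(\rho,\bj)$ of $\phi$ satisfies $\rho-|\bj|\geq\rho/5$ on $\sM$. Moreover, every $\psi\in\cH$ with the Fourier amplitude in $C_c^\infty(\{|\bp|<p_0\})$ satisfies $|\psi|\leq C_\psi|\phi|$ on $\sM$.
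\end{lemma}
\begin{proof}
In the standard representation, a positive-energy solution is a pair $(u,\ell)$ of two-spinors with $\hat\ell=(\sqrt{\bp^2+m^2}+m)^{-1}\sigma\cdot\bp\;\hat u$. Its current satisfies $\rho=|u|^2+|\ell|^2$ and $|\bj|\leq2|u||\ell|$.

For a small $\delta>0$ we rescale by $\bp=m\delta\bk$, $\by=m\delta\bx$ and $\tau=m\delta^2t$. Put
\begin{align*}
I_\delta[b](\tau,\by) := \int b(\bk)\,e^{\ii(\bk\cdot\by-\tau\omega_\delta(\bk))}\,d^3\bk, \qquad \omega_\delta(\bk) := \frac{\bk^2}{1+\sqrt{1+\delta^2\bk^2}} .
\end{align*}
Up to the common phase $e^{-\ii mt}$, any compactly supported $b \in L^2(\sR^3,\sC^2)$ defines a solution through
\begin{align}\label{eq:ul}
u=I_\delta[b], \qquad \ell=\delta\,I_\delta\bigg[\frac{\sigma\cdot\bk\;b}{1+\sqrt{1+\delta^2\bk^2}}\bigg].
\end{align}
The function $\omega_\delta$ is smooth in $(\delta,\bk)$ and strictly convex in $\bk$, and $|\nabla\omega_\delta|\leq|\bk|$. All constants below are uniform in $\delta\in[0,1/10]$.

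Let $b_1\geq0$ be a smooth radial function, equal to $1$ for $|\bk|\leq3$ and supported in $|\bk|\leq4$. Let
\begin{align*}
b_2(\bk):=|\bk|^{-3/4}\,b_1(4\bk).
\end{align*}
Define $\Theta(\tau,\by):=b_1(\bk)$ if $\tau\neq0$ and $\by=\tau\nabla\omega_\delta(\bk)$ for some $\bk$, and $\Theta:=0$ otherwise. Note that $\Theta=1$ when $|\by|<2|\tau|$. Finally, put
\begin{align*}
R:=1+|\tau|+|\by|, \qquad \Lambda:=\Theta R^{-3/2}+R^{-9/4}.
\end{align*}

\textbf{Step 1. The bulk.} We use stationary phase for $|\by|\leq5|\tau|$ and integration by parts elsewhere \cite[Theorems 7.7.1 and 7.7.5]{Hormander}. For $h$ in any bounded subset of $C^\infty$ this gives
\begin{align}\label{eq:bulk}
|I_\delta[hb_1]|\leq C\big(\Theta R^{-3/2}+R^{-5/2}\big)\leq C\Lambda, \qquad |I_\delta[b_1]|\geq C^{-1}\Theta R^{-3/2}-CR^{-5/2}.
\end{align}

\textbf{Step 2. The tail.} Say that $b$ has \emph{order} $r>-3$ if it is supported in $|\bk|\leq1$, is smooth away from the origin, and $|\partial^\nu b|\leq C_\nu|\bk|^{r-|\nu|}$ for all multi-indices $\nu$. When $|\by|\geq2|\tau|$, the gradient of the phase is at least $|\by|/2$ on the support of $b$. Integrating by parts, we bound the contribution of the shell $|\bk|\sim2^{-l}$ by $C_M2^{-l(3+r)}(1+2^{-l}|\by|)^{-M}$ for any $M$. Summation over $l$ yields
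\begin{align}\label{eq:tail}
|I_\delta[b]|\leq CR^{-3-r} \qquad \textrm{for } |\by|\geq2|\tau| .
\end{align}
If $r>0$, then $I_\delta[b](0,\cdot)$ is integrable by \eqref{eq:tail}. Since $b=b\,b_1$, the function $I_\delta[b](\tau,\cdot)$ is a multiple of its convolution with $I_\delta[b_1](\tau,\cdot)$, and so it is $O((1+|\tau|)^{-3/2})$. Altogether,
\begin{align}\label{eq:positive}
|I_\delta[b]|\leq C\Lambda \qquad \textrm{if } b \textrm{ has positive order.}
\end{align}

The Fourier transform of $|\bk|^{-3/4}$ is $c_0|\by|^{-9/4}$ with $c_0\neq0$. The cut-off changes it by a term that decays rapidly at infinity. Furthermore, $\partial_\tau I_\delta[b_2]=-\ii I_\delta[\omega_\delta b_2]$, and $\omega_\delta b_2$ has order $5/4$. Integrating \eqref{eq:tail} in $\tau$, we get
\begin{align*}
I_\delta[b_2]=c_0|\by|^{-9/4}+O(R^{-13/4}) \qquad \textrm{for } |\by|\geq\max\{2|\tau|,1\}.
\end{align*}
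Combined with \eqref{eq:bulk}, this shows that there are $c_1>0$ and $R_0$ such that
\begin{align}\label{eq:far}
|I_\delta[b_1]|+|I_\delta[b_2]|\geq c_1\Lambda \qquad \textrm{for } R\geq R_0 .
\end{align}

\textbf{Step 3. The compact region.} Let $b_3\geq0$ be a smooth radial bump, supported so close to the origin that $I_0[b_3]\neq0$ for $R\leq R_0$. The functions $I_0[b_i]$ are radial in $\by$ and real analytic, so we regard them as analytic functions of the two real variables $\tau$ and $y^1$. The zero set of $I_0[b_1]$ is a null subset of this plane. Its part with $R\leq R_0$ is mapped by the smooth function $-I_0[b_2]/I_0[b_3]$ onto a null subset of $\sC$. Hence there are arbitrarily small $z\in\sC$ for which $I_0[b_1]$ and $I_0[b_2+zb_3]$ have no common zero with $R\leq R_0$.

By \eqref{eq:bulk} we have $|I_\delta[b_3]|\leq C\Lambda$. So we may fix such a $z$ for which \eqref{eq:far} still holds, with $c_1/2$ in place of $c_1$, when $b_2$ is replaced with $b_2+zb_3$. We define $\phi=(u,\ell)$ by \eqref{eq:ul} with $b:=(b_1,\,b_2+zb_3)^T$. This function is square integrable and compactly supported.

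As $\delta\to0$, the function $u$ converges to $I_0[b]$ uniformly on compact sets. Therefore $|u|\geq c_2\Lambda$ everywhere, with $c_2>0$ independent of small $\delta$. On the other hand, $\bk\,b_2$ has order $1/4$, so \eqref{eq:bulk} and \eqref{eq:positive} give $|\ell|\leq C\delta\Lambda$. Fix $\delta>0$ so small that $|\ell|\leq|u|/2$. Then
\begin{align*}
\rho-|\bj|\geq(|u|-|\ell|)^2\geq|u|^2/4\geq\rho/5 .
\end{align*}
The last assertion of the lemma holds with $p_0:=3m\delta$. Indeed, the components of the amplitude of $\psi$ have the form $hb_1$ with smooth $h$, and so $|\psi|\leq C\Lambda\leq C|u|/c_2$.
\end{proof}

What remains is a convexity argument, like the one showing that all states near the maximally mixed state are separable \cite{ZHSL}.

\begin{proof}[Proof of Theorem \ref{thm:massive}]
Take $\phi$ and $p_0$ from Lemma \ref{lem:dominant}, and normalise $\phi$. All elements of $\V$ are regular. The assignment $|\psi\rangle\langle\psi|\mapsto\psi^\dag\alpha^\mu\psi$ extends to a real linear map $A\mapsto J_A$ on the Hermitian operators on $\V$. By the lemma, $|J_A|\leq C\norm{A}|\phi|^2$ on $\sM$, and $J_A$ is everywhere future-directed timelike for all $A$ in some neighbourhood of $P:=|\phi\rangle\langle\phi|$.

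In this neighbourhood choose a basis $A_1,\ldots,A_d$ of the Hermitian operators on $\V$ whose arithmetic mean is $P$. Lemma \ref{lem:flow} provides finite measures $\nu_1,\ldots,\nu_d$ on $\Cf$ which reproduce the fluxes of $J_{A_1},\ldots,J_{A_d}$ through all Cauchy hypersurfaces.

The tensor products of the $A_r$ form a basis of the Hermitian operators on $\V^{\otimes N}$. For $\Psi\in\V^{\otimes N}$ we can thus write
\begin{align*}
|\Psi\rangle\langle\Psi|=\sum_{r_1,\ldots,r_N}c_{r_1\ldots r_N}\,A_{r_1}\otimes\cdots\otimes A_{r_N}.
\end{align*}
For $\Psi=\phi^{\otimes N}$ all the coefficients equal $d^{-N}$, so they are positive for all nearby states. The Born measure is linear in $|\Psi\rangle\langle\Psi|$, and therefore
\begin{align*}
\bsigma:=\sum_{r_1,\ldots,r_N}c_{r_1\ldots r_N}\,\nu_{r_1}\times\cdots\times\nu_{r_N}
\end{align*}
is a covariant law for $\Psi$. If $\dim\V\geq2$ and $N\geq2$, entangled states occur arbitrarily close to $\phi^{\otimes N}$.
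\end{proof}

\section{Outlook}

We have seen that causality of the evolution for each observer is much weaker than the existence of one ensemble of worldlines common to all observers. The first property holds for every state of free fermions. The second fails generically, and for Weyl fermions of bounded energy it is equivalent to the absence of entanglement. Several questions remain open.

For massive particles we have no exact criterion. The states of Theorem \ref{thm:massive} are not antisymmetric, and we do not know whether any positive-energy state of two identical massive fermions has a covariant law.

For massless particles, our proof of Theorem \ref{thm:gisin} needs curved hypersurfaces, whereas Theorem \ref{thm:rare} needs only hyperplanes. It would be interesting to know whether an entangled Weyl state of bounded energy can have an inertial law. Mixed states raise another question. The separability condition \eqref{eq:sep} remains necessary for them, but the commuting flows that made it sufficient are no longer available.

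Finally, the derivation of \eqref{eq:sep} is local and should carry over to the globally hyperbolic spacetimes of \cite{MEHH}. The later steps rely on positivity of the energy and on the complexification of Minkowski spacetime. A version of Theorem \ref{thm:gisin} for curved backgrounds would require a substitute for these tools.

\end{document}
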